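# A short proof of validity for prepivoted permutation tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prepivoted permutation tests control the Type I error rate in finite samples when several populations share a distribution, and in the limit when they share only a parameter. We give a short proof of this result of Fogarty (2021), including the permutation central limit theorem on which its applications rest. The observations are paired, at least squared cost, with a fresh sample from the mixture of the populations. Up to a negligible error, the permuted statistic then equals a function of ordinary sample means that is independent of the data, and its conditional limit follows from the classical central limit theorem. A relative entropy bound controls the linearization error, and one inequality for the probability integral transform handles prepivoting. No combinatorial central limit theorem or limit theorem for pairs of permutations is used, and the limiting distribution functions need not be strictly increasing.

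## 1. Introduction

A permutation test is calibrated for the hypothesis that several samples come from one distribution, but a rejection is often read as evidence that their means or medians differ. This reading can be wrong however large the samples are (Romano, 1990). Neuhaus (1993) and Janssen (1997) repaired particular tests by studentization, and Chung and Romano (2013, 2016) extended the repair to asymptotically linear estimators. For statistics that studentization does not make pivotal, one can permute an estimated distribution function evaluated at the statistic. This is the prepivoting of Beran (1987, 1988), which Chung and Romano (2016) applied to a maximum of $t$ statistics and Fogarty (2021) developed in general.

The validity theorem is Theorem 2 of Fogarty (2021). Its hypotheses are limit statements, and verifying them takes most of the work. That is done in Theorem 1 and Propositions 1 and 2 of the same paper, by the method of Chung and Romano (2013). One first proves joint asymptotic normality under two independent permutations of a sample from the mixture of the populations. A computation of cross-covariances then verifies the criterion of Hoeffding (1952), which remains the standard tool for such problems (Ritzwoller et al., 2025, §3.1). A coupling carries the result over to the actual data, and contiguity of hypergeometric and multinomial laws deals with remainders. Permutation versions of Slutsky's theorem and the continuous mapping theorem finish the argument.

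That coupling builds the mixture sample mostly out of the observations themselves, so a conditional limit theorem for it must still be proved. We instead use a mixture sample that is *independent* of the observations. Conditioning on the data has no effect on such a sample, and the second permutation, the cross-covariances and the permutation versions of the classical theorems all become unnecessary.

The ingredients have precedents. Approximating a linear permutation statistic in mean square by a sum of independent variables is the method of Hájek (1961), and Bickel and Freedman (1981) used couplings of least squared cost to study the bootstrap. The closest argument we know is that of Lockhart (2016), who combines these two results for linear statistics of identically distributed data, passing through sampling with replacement. Our direct pairing needs neither result and allows the populations to differ. Optimal assignment as a multivariate substitute for sorting is familiar from multivariate ranks (Deb and Sen, 2023). Our entropy calculation is a variant of a bound of Stam (1978); see Gavalakis et al. (2024) for a review.

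We prove Fogarty's Theorems 1 and 2, Corollary 1, and Propositions 1 and 2, keeping their numbers. The limit theorems we take for granted are the classical central limit theorem, Slutsky's theorem, the continuous mapping theorem and Pólya's theorem. For Proposition 2 alone we also use the consistency of the bootstrap for a one-sample mean.

## 2. Notation and review

### 2.1. Sampling and permutation distributions

Let $X_1,\ldots,X_k$ be independent matrices, where $X_i$ has $n_i$ independent rows with distribution $P_i$. Put $n=\sum_i n_i$.

**Condition 1.** For each $i$, $n_i/n=p_i+O(n^{-1/2})$ with $0<p_i<1$.

Write $\bar P=\sum_i p_iP_i$. Stack the samples into a matrix $Z$ with rows $z_1,\ldots,z_n$, and let $\mathcal I_i$ index the rows of $X_i$. For a permutation $\pi$, the matrix $Z_\pi$ has $j$th row $z_{\pi(j)}$, and $Z_{\pi i}$ is its block of rows indexed by $\mathcal I_i$. Let $\Pi$ be a uniform random permutation independent of $Z$. A statistic $T_n$ has sampling and permutation distributions
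$$
H_{T_n}(x)=\operatorname{pr}\{T_n(Z)\le x\},\qquad R_{T_n}(x)=\operatorname{pr}\{T_n(Z_\Pi)\le x\mid Z\}.
$$

All functions are assumed measurable, and convergence in probability refers to the joint law of all variables involved. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm. Weak convergence is metrized by
$$
\rho(\mu,\nu)=\sup_\psi\Big|\int\psi\,d\mu-\int\psi\,d\nu\Big|,
$$
where $\psi$ ranges over 1-Lipschitz functions with values in $[0,1]$. Random laws converge *weakly in probability* if their $\rho$-distance from the limit tends to zero in probability.

Pólya's theorem states that distribution functions converging weakly to a continuous distribution function converge uniformly. By passing to almost surely convergent subsequences, the same holds in probability.

### 2.2. Comparing parameters

The hypotheses of interest are $\mathcal H_P: P_1=\cdots=P_k$ and $\mathcal H_\theta:\theta(P_1)=\cdots=\theta(P_k)$, where $\theta$ takes values in $\mathbb R^d$.

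**Condition 2.** For each $Q\in\{P_1,\ldots,P_k,\bar P\}$ there is a function $f_Q$, with mean zero and finite covariance $\Sigma_Q$ under $Q$, such that if $Y$ has $r$ independent rows with law $Q$, then as $r\to\infty$
$$
r^{1/2}\{\hat\theta(Y)-\theta(Q)\}=r^{-1/2}\sum_{j=1}^r f_Q(Y_j)+o_P(1).
$$

Let $\hat\Theta_\pi$ be the $d\times k$ matrix with columns $\hat\theta(Z_{\pi i})$. Let $\hat C_\pi=\hat C(Z_\pi)$ be a $k\times m$ matrix whose columns sum to zero, and let $\hat\eta_\pi=\hat\eta(Z_\pi)$ take values in a metric space. The subscript is dropped for the identity permutation.

**Condition 3.** The test statistic is $T_n(Z_\pi)=g(n^{1/2}\hat\Theta_\pi\hat C_\pi,\hat\eta_\pi)$, where (a) $g$ is real-valued and jointly continuous; (b) $\hat C\to C$ and $\hat C_\Pi\to\bar C$ in probability; and (c) $\hat\eta\to\eta$ and $\hat\eta_\Pi\to\bar\eta$ in probability. All four limits are constants.

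Let $G$ and $\bar G$ be $d\times k$ matrices with independent, centered Gaussian columns, the $i$th having covariance $\Sigma_{P_i}/p_i$ and $\Sigma_{\bar P}/p_i$ respectively. Write $\Gamma$ and $\bar\Gamma$ for the block-diagonal covariance matrices of $\operatorname{vec}(G)$ and $\operatorname{vec}(\bar G)$. They may be singular.

**Theorem 1.** *Assume Conditions 1, 2 and 3(b), and put $V_n(Z_\pi)=n^{1/2}\operatorname{vec}(\hat\Theta_\pi\hat C_\pi)$.*

*(a) Under $\mathcal H_\theta$, $V_n(Z)$ converges in distribution to $\operatorname{vec}(GC)$, which is centered Gaussian with covariance $(C^{\mathsf T}\otimes I_d)\Gamma(C^{\mathsf T}\otimes I_d)^{\mathsf T}$.*

*(b) Whether or not $\mathcal H_\theta$ holds, the law of $V_n(Z_\Pi)$ given $Z$ converges weakly in probability to that of $\operatorname{vec}(\bar G\bar C)$, which is centered Gaussian with covariance $(\bar C^{\mathsf T}\otimes I_d)\bar\Gamma(\bar C^{\mathsf T}\otimes I_d)^{\mathsf T}$.*

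Condition 3(b), which defines $C$ and $\bar C$, and the null hypothesis in part (a) are implicit in the original statement.

### 2.3. Replacing the permuted data by an independent sample

Theorem 1 follows from two lemmas. The first transfers the expansion in Condition 2 to a permuted block. Its conclusion is due to Chung and Romano (2013, Lemma 5.3). We prove it by bounding the mean of a log-likelihood ratio, without finding a limiting distribution.

**Lemma 1.** *Assume Condition 1 and fix $i$. If $\bar P^{\,n_i}(A_n)\to0$, then $\operatorname{pr}(Z_{\Pi i}\in A_n)\to0$.*

The second lemma treats the linear term. Put $f=f_{\bar P}$. For a matrix $y$ with rows $y_1,\ldots,y_n$, let $M(y)$ be the $d\times k$ matrix with columns $n_i^{-1}\sum_{j\in\mathcal I_i}f(y_j)$.

**Lemma 2.** *Suppose that $n_i/n\to p_i>0$ for each $i$ and that $\int|f|^2d\bar P<\infty$. On an extension of the probability space there is a matrix $Y$, independent of $Z$ and with $n$ independent rows of law $\bar P$, such that*
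$$
nE\big|\{M(Z_\Pi)-M(Y)\}c\big|^2\to0
$$
*for every $c\in\mathbb R^k$ whose entries sum to zero.*

Both lemmas and Theorem 1 are proved in Appendix A.

## 3. Validity after prepivoting

### 3.1. The probability integral transform

Let $T_n$ be any real statistic, and let $F_{T_n}(x,Z_\pi)$ be an estimate of its distribution function computed from $Z_\pi$. The prepivoted statistic is
$$
F_n(Z_\pi)=F_{T_n}\{T_n(Z_\pi),Z_\pi\}.
$$
Let $U$ denote the uniform distribution function on $[0,1]$.

**Theorem 2.** *Suppose that $H_{T_n}(x)\to H_T(x)$, and that $R_{T_n}(x)\to R_T(x)$ in probability, for every $x$, where $H_T$ and $R_T$ are continuous distribution functions. Suppose also that*
$$
\Delta_n=\|F_{T_n}(\cdot,Z)-H_{T_n}\|,\qquad \bar\Delta_n=\|F_{T_n}(\cdot,Z_\Pi)-R_{T_n}\|
$$
*tend to zero in probability. Then $\|H_{F_n}-U\|\to0$, and $\|R_{F_n}-U\|\to0$ in probability.*

**Corollary 1.** *For $0<\alpha<1$, consider the test that rejects when $F_n(Z)>q_n$, where $q_n=\inf\{x:R_{F_n}(x)\ge1-\alpha\}$. Under $\mathcal H_P$ its rejection probability is at most $\alpha$ for every $n$. Under the hypotheses of Theorem 2 its rejection probability tends to $\alpha$.*

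These statements concern a fixed $(P_1,\ldots,P_k)$, so they apply pointwise over any family satisfying the hypotheses, which is how Fogarty (2021) states them. The original proof inverts the estimated distribution function and assumes that $H_T$ and $R_T$ are strictly increasing. We use the following finite-sample form of the reasoning behind Beran's transformation. It involves no estimated quantiles and applies equally to conditional laws.

**Lemma 3.** *Let $T$ and $W$ be real random variables. If $T$ has distribution function $H$, whose jumps are at most $b$, then for every $\epsilon>0$*
$$
\sup_u|\operatorname{pr}(W\le u)-U(u)|\le b+\epsilon+\operatorname{pr}\{|W-H(T)|>\epsilon\}.
$$

The proofs are in Appendix B.

### 3.2. Prepivoting with a Gaussian law

For statistics satisfying Condition 3, let $H_T$ and $R_T$ be the distribution functions of $g(GC,\eta)$ and $g(\bar G\bar C,\bar\eta)$. Appendix C confirms that these are the limits of $H_{T_n}$ and $R_{T_n}$.

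**Condition 4.** There is a positive semidefinite estimator $\hat\Sigma$ such that $\hat\Sigma(Y)\to\Sigma_Q$ in probability for each $Q$ and $Y$ as in Condition 2.

Given $Z_\pi$, let $G^*_\pi$ have independent columns with laws $N\{0,(n/n_i)\hat\Sigma(Z_{\pi i})\}$, scaled as in Fogarty (2021, §5.1). Define
$$
K_{T_n}(x,Z_\pi)=\operatorname{pr}\{g(G_\pi^*\hat C_\pi,\hat\eta_\pi)\le x\mid Z_\pi\}.
$$

**Proposition 1.** *Assume $\mathcal H_\theta$ and Conditions 1–4. If $H_T$ and $R_T$ are continuous, the hypotheses of Theorem 2 hold with $F_{T_n}=K_{T_n}$.*

### 3.3. Prepivoting with the bootstrap

Form $Z_\pi^*$ by resampling rows with replacement, independently within each block of $Z_\pi$. Let $\hat\Theta^*_\pi$, $\hat C^*_\pi$ and $\hat\eta^*_\pi$ be the estimators computed from $Z_\pi^*$, and define
$$
J_{T_n}(x,Z_\pi)=\operatorname{pr}\big[g\{n^{1/2}(\hat\Theta_\pi^*-\hat\Theta_\pi)\hat C_\pi^*,\hat\eta_\pi^*\}\le x\mid Z_\pi\big].
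$$

**Condition 5.** For each $Q$ and $Y$ as in Condition 2, a resample $Y^*$ of the rows of $Y$ satisfies
$$
r^{1/2}\{\hat\theta(Y^*)-\hat\theta(Y)\}=r^{-1/2}\sum_{j=1}^r\{f_Q(Y_j^*)-f_Q(Y_j)\}+o_P(1).
$$

**Condition 6.** In probability, $(\hat C^*,\hat\eta^*)\to(C,\eta)$ and $(\hat C_\Pi^*,\hat\eta_\Pi^*)\to(\bar C,\bar\eta)$.

Fogarty (2021) asks for a smaller remainder in Condition 5 and phrases both conditions through conditional probabilities. The phrasing makes no difference, since a conditional probability tends to zero in probability exactly when its mean does.

**Proposition 2.** *Assume $\mathcal H_\theta$ and Conditions 1–3, 5 and 6. If $H_T$ and $R_T$ are continuous, the hypotheses of Theorem 2 hold with $F_{T_n}=J_{T_n}$.*

The two propositions have a common proof, given in Appendix C.

## 4. Discussion

The proof shows where each assumption acts. The rate in Condition 1 is used only in Lemma 1, to keep a relative entropy bounded. It can therefore be dropped from Theorem 1 for sample means, whose expansion has no remainder. The zero column sums of $\hat C_\pi$ remove the common centering, and in Lemma 2 they cancel the difference between the overall means of $f$ in the two paired samples. Because of this cancellation the pairing needs only a cost tending to zero, at any rate, and second moments suffice in every dimension.

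Our results concern first-order validity. The higher-order statements in §4 of Fogarty (2021) assume asymptotic expansions and are not treated here.

## Appendix A. Proof of Theorem 1

### A.1. Proof of Lemma 1

Put $r=n_i$. By exchangeability, we may replace $Z_{\Pi i}$ with the first $r$ rows of $Z_\Pi$. Let $L_j\in\{1,\ldots,k\}$ label the population from which the $j$th row of $Z_\Pi$ came. Given the labels, the rows are independent with laws $P_{L_j}$. A sample from $\bar P$ has the same description, with labels drawn independently with probabilities $p_1,\ldots,p_k$.

Let $s_{ja}$ be the proportion of $L_j,\ldots,L_n$ equal to $a$. Then $s_{ja}=\operatorname{pr}(L_j=a\mid L_1,\ldots,L_{j-1})$. Hence the joint law of the first $r$ labels and rows has density
$$
w=\prod_{j=1}^r \frac{s_{jL_j}}{p_{L_j}}
$$
with respect to their law under independent sampling from the mixture.

For $j\le r$, $s_{ja}$ is a proportion in a sample of size exceeding $n-r$ drawn without replacement. It has mean $n_a/n$ and variance at most $1/(n-r)$. Using $\log x\le x-1$,
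$$
E\log w\le\sum_{j=1}^rE\Big(\sum_a\frac{s_{ja}^2}{p_a}-1\Big)
=\sum_{j=1}^r\sum_a\frac{E(s_{ja}-p_a)^2}{p_a}
\le\sum_a\frac r{p_a}\Big\{\frac1{n-r}+\Big(\frac{n_a}n-p_a\Big)^2\Big\}.
$$
By Condition 1, this is bounded by a constant $\kappa$. Since $w$ is a density and $x\log(1/x)\le1$, the negative part of $\log w$ has mean at most 1. Markov's inequality thus gives $\operatorname{pr}(w>e^t)\le(\kappa+1)/t$ for $t>0$. Splitting according to whether $w\le e^t$,
$$
\operatorname{pr}(Z_{\Pi i}\in A_n)\le e^t\bar P^{\,r}(A_n)+(\kappa+1)/t.
$$
Let $n\to\infty$ and then $t\to\infty$. ∎

### A.2. Proof of Lemma 2

Draw $Y'_1,\ldots,Y'_n$ independently from $\bar P$ and independently of $(Z,\Pi)$. Let $\sigma$ be the permutation minimizing
$$
n^{-1}\sum_{j=1}^n|f(z_j)-f(Y'_{\sigma(j)})|^2,
$$
with ties broken lexicographically, and call the minimum $D_n$.

We claim that $E(D_n)\to0$. Given $\epsilon>0$, choose a function $h$ with finitely many values such that $\int|f-h|^2d\bar P\le\epsilon$. Let $N_v$ and $N'_v$ count the rows of $Z$ and $Y'$ on which $h=v$. Both $N_v/n$ and $N_v'/n$ have means tending to $\bar P(h=v)$ and variances at most $1/n$, so $E|N_v-N_v'|=o(n)$. Pair rows with equal values of $h$ as far as possible, and pair the rest arbitrarily. Comparing $\sigma$ with this pairing gives
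$$
\frac{E(D_n)}3\le\sum_i\frac{n_i}n\int|f-h|^2dP_i+\frac{4\max|h|^2}{n}\sum_vE|N_v-N'_v|+\int|f-h|^2d\bar P.
$$
Thus $\limsup E(D_n)\le6\epsilon$, which proves the claim.

Now set $Y_j=Y'_{\sigma\{\Pi(j)\}}$. Given $(Z,Y')$, the permutation $\sigma\circ\Pi$ is uniform. Hence $Z$, $Y'$ and $\sigma\circ\Pi$ are mutually independent, and $Y$ has law $\bar P^{\,n}$ and is independent of $Z$.

The differences $\delta_j=f(z_{\Pi(j)})-f(Y_j)$ are the $n$ paired differences in uniformly random order. They are therefore exchangeable, with $E|\delta_1|^2=E(D_n)$. Put $a_j=n^{1/2}c_i/n_i$ for $j\in\mathcal I_i$. As $\sum_ja_j=0$, we have $\sum_{j\ne l}a_ja_l=-\sum_ja_j^2$. Consequently
$$
nE\big|\{M(Z_\Pi)-M(Y)\}c\big|^2=E\Big|\sum_ja_j\delta_j\Big|^2
=\big\{E|\delta_1|^2-E(\delta_1^{\mathsf T}\delta_2)\big\}\sum_ja_j^2
\le2E(D_n)\sum_i\frac{n c_i^2}{n_i},
$$
which tends to zero. ∎

### A.3. The two limits

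For (a), let $\theta_0$ be the common parameter and $\mathbf 1$ the vector of $k$ ones. Condition 2 and the central limit theorem show that $n^{1/2}(\hat\Theta-\theta_0\mathbf 1^{\mathsf T})$ converges in distribution to $G$. Multiply by $\hat C$, note that $\mathbf 1^{\mathsf T}\hat C=0$, and apply Slutsky's theorem.

For (b), apply Lemma 1 in each block to the set on which the remainder in Condition 2, for $Q=\bar P$, exceeds $\epsilon$ in norm. This gives
$$
\hat\Theta_\Pi=\theta(\bar P)\mathbf 1^{\mathsf T}+M(Z_\Pi)+o_P(n^{-1/2}).
$$
Take $Y$ from Lemma 2 and put $A=I_k-\mathbf 1\mathbf 1^{\mathsf T}/k$. Then $n^{1/2}\{M(Z_\Pi)-M(Y)\}A=o_P(1)$, while $\hat C_\Pi=A\hat C_\Pi=\bar C+o_P(1)$. By the classical central limit theorem, $n^{1/2}M(Y)$ converges in distribution to $\bar G$. Therefore
$$
n^{1/2}\hat\Theta_\Pi\hat C_\Pi=n^{1/2}M(Y)\hat C_\Pi+o_P(1)=n^{1/2}M(Y)\bar C+o_P(1).\tag{A1}
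$$
The vector $W_n=n^{1/2}\operatorname{vec}\{M(Y)\bar C\}$ is independent of $Z$, so the definition of $\rho$ gives
$$
\rho\big[\operatorname{law}\{V_n(Z_\Pi)\mid Z\},\operatorname{law}(W_n)\big]\le E\big[\min\{1,|V_n(Z_\Pi)-W_n|\}\mid Z\big].\tag{A2}
$$
The mean of the right side tends to zero by (A1), and $W_n$ converges in distribution to $\operatorname{vec}(\bar G\bar C)$. ∎

## Appendix B. Proof of Theorem 2

*Proof of Lemma 3.* For $0<u<1$, the set $\{x:H(x)\le u\}$ is $(-\infty,t)$ or $(-\infty,t]$ for some $t$ with $H(t-)\le u\le H(t)$. Its probability is $H(t-)$ or $H(t)$, so
$$
|\operatorname{pr}\{H(T)\le u\}-U(u)|\le b.
$$
This extends to $u=0$ by right continuity, and is trivial for $u<0$ and $u\ge1$. On the event $|W-H(T)|\le\epsilon$, the inequality $H(T)\le u-\epsilon$ implies $W\le u$, which implies $H(T)\le u+\epsilon$. The result follows because $U$ is 1-Lipschitz. ∎

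*Proof of Theorem 2.* Since $H_T$ is continuous, the jumps of $H_{T_n}$ are at most $2\|H_{T_n}-H_T\|$, and likewise for $R_{T_n}$. Apply Lemma 3 to $\{T_n(Z),F_n(Z)\}$, and then conditionally on $Z$ to $\{T_n(Z_\Pi),F_n(Z_\Pi)\}$:
$$
\begin{aligned}
\|H_{F_n}-U\|&\le2\|H_{T_n}-H_T\|+\epsilon+\operatorname{pr}(\Delta_n>\epsilon),\\
\|R_{F_n}-U\|&\le2\|R_{T_n}-R_T\|+\epsilon+\operatorname{pr}(\bar\Delta_n>\epsilon\mid Z).
\end{aligned}
$$
In each line, the first term tends to zero in probability by Pólya's theorem, and the last has mean tending to zero. Finally, $\epsilon$ is arbitrary. ∎

*Proof of Corollary 1.* Permuting the data leaves $q_n$ unchanged, and under $\mathcal H_P$ the matrices $Z$ and $Z_\Pi$ have the same law. In that case
$$
\operatorname{pr}\{F_n(Z)>q_n\}=\operatorname{pr}\{F_n(Z_\Pi)>q_n\}=E\{1-R_{F_n}(q_n)\}\le\alpha.
$$
Next, $\|R_{F_n}-U\|<\epsilon<\min(\alpha,1-\alpha)$ implies $|q_n-(1-\alpha)|\le\epsilon$. Under the hypotheses of Theorem 2, then, $q_n\to1-\alpha$ in probability while $F_n(Z)$ is asymptotically uniform. Slutsky's theorem gives the limit $\alpha$. ∎

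## Appendix C. Proof of Propositions 1 and 2

We first identify the limits. Theorem 1(a) and Condition 3 give $H_{T_n}\to H_T$. By (A1), tightness of $n^{1/2}M(Y)$ and continuity of $g$,
$$
T_n(Z_\Pi)=g\{n^{1/2}M(Y)\bar C,\bar\eta\}+o_P(1).
$$
The leading term is independent of $Z$, so the bound (A2), written for $T_n$, shows that $R_{T_n}\to R_T$ weakly in probability. Both convergences are uniform by Pólya's theorem. It remains to show that, in probability,
$$
\|F_{T_n}(\cdot,Z)-H_T\|\to0,\qquad\|F_{T_n}(\cdot,Z_\Pi)-R_T\|\to0.\tag{A3}
$$

Both estimators have the form
$$
F_{T_n}(x,Z_\pi)=\operatorname{pr}\{g(G_\pi^*C_\pi^*,\eta_\pi^*)\le x\mid Z_\pi\}.
$$
Here the columns of $G_\pi^*$ are independent given $Z_\pi$, and the $i$th is $(n/n_i)^{1/2}$ times a draw from a law $B(Z_{\pi i})$ that depends only on that block.

- For $K_{T_n}$, take $B(y)=N\{0,\hat\Sigma(y)\}$ and $(C^*_\pi,\eta^*_\pi)=(\hat C_\pi,\hat\eta_\pi)$.
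- For $J_{T_n}$, take $B(y)$ to be the resampling law of $r^{1/2}\{\hat\theta(y^*)-\hat\theta(y)\}$, where $y$ has $r$ rows, and take $(C^*_\pi,\eta^*_\pi)=(\hat C^*_\pi,\hat\eta^*_\pi)$.

In either case, for each $Q$ and $Y$ as in Condition 2,
$$
\rho\{B(Y),N(0,\Sigma_Q)\}\to0\quad\text{in probability}.\tag{A4}
$$
For $K_{T_n}$ this follows from Condition 4. For $J_{T_n}$ it follows from Condition 5 and Bickel and Freedman (1981, Theorem 2.2), applied to $\xi_j=f_Q(Y_j)$. That theorem states that, for independent and identically distributed vectors $\xi_j$ with finite covariance $\Sigma$, the resampling law of $r^{-1/2}\sum_{j\le r}(\xi_j^*-\xi_j)$ almost surely converges weakly to $N(0,\Sigma)$.

Apply Lemma 1 to the set of $y$ with $\rho\{B(y),N(0,\Sigma_{\bar P})\}>\epsilon$. By (A4), each $B(Z_{\Pi i})$ converges weakly in probability to $N(0,\Sigma_{\bar P})$. By Condition 3 or 6, the law of $(C_\Pi^*,\eta_\Pi^*)$ given $Z_\Pi$ converges weakly in probability to the point mass at $(\bar C,\bar\eta)$.

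Every subsequence has a further subsequence along which these $k+1$ convergences hold almost surely. Fix an outcome at which they hold. Independence of the columns shows that the conditional law of $G_\Pi^*$ converges to that of $\bar G$. The ordinary Slutsky and continuous mapping theorems then give $F_{T_n}(\cdot,Z_\Pi)\to R_T$, uniformly by Pólya's theorem. This proves the second statement in (A3). The first follows by the same argument with $Z$ in place of $Z_\Pi$, using (A4) directly with $Q=P_i$. ∎
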